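# Stable Representations of Locally Symmetric Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Aldous, Hoover and Kallenberg describe infinite random arrays with an exact distributional symmetry. We ask what remains when the array is finite or the symmetry is approximate. Our main result concerns an array of fixed dimension on $n$ indices, with $q$ possible values, whose law is nearly invariant under order-preserving maps. We show that its subarrays on $k$ indices are within $\varepsilon$ of an Aldous–Hoover array in total variation once $n$ and the inverse symmetry defect exceed a polynomial in $k$, $\log q$ and $1/\varepsilon$. The previous bound was a tower of exponentials. We also give an exact representation of locally exchangeable arrays, and determine up to a universal constant how far such an array can be from exchangeable. Applications include networks in discrete time, permutation tests, and an isoperimetric counterpart of Aldous' spectral gap conjecture.

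## 1 Introduction

Let $Y=(Y_{i_1\dots i_d})$ be a random array indexed by $d$-tuples of distinct positive integers, with values in a standard Borel space $\mathcal X$. It is *exchangeable* if permuting the integers does not change its law. By the theorem of Aldous (1981) and Hoover (1979), this holds exactly when, in distribution,

$$Y_{i_1\dots i_d}=f\big((\xi_{\{i_a:\,a\in J\}})_{J\subseteq[d]}\big),\tag{1}$$

where $f$ is measurable and the variables $\xi$, one for each finite set, are independent and uniform on $[0,1]$. We call (1) an *Aldous–Hoover array*. The case $d=1$ is de Finetti's theorem, and the case $d=2$ underlies graphon models of networks. Kallenberg (1992) showed that less symmetry suffices: an array indexed by increasing tuples has the form (1) whenever it is *spreadable*, meaning invariant in law under increasing maps.

Data sets, however, are finite, and their covariates usually break these symmetries. Campbell, Syed, Yang, Jordan and Broderick (2023) addressed the second difficulty with *local exchangeability*, under which moving observations to nearby covariates has a bounded cost in total variation. Their representation theorem concerns $d=1$ and needs infinitely many covariates near each point, which excludes discrete time. They ask about finite analogues and other symmetries, and they point to the weakness of their error bounds.

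A finite array that is nearly invariant under all permutations can be averaged over them and then compared with sampling indices with replacement. This argument is unavailable for time-ordered data. In a citation network, for example, only later documents cite earlier ones. The natural symmetries are then the increasing maps, and these do not form a group. Dodos, Tyros and Valettas (2021) proved that an approximate representation still exists. Their theorem requires both the number of indices and the inverse symmetry defect to exceed a tower of exponentials of height proportional to $d$.

Our main result, in Section 2.2, replaces this tower by a polynomial in every fixed dimension. Section 2.3 treats infinitely many covariates, where we show that locally exchangeable arrays have the form (1) exactly, with the covariates entering only through the laws of the vertex variables. Section 2.4 finds the largest possible distance from a locally exchangeable array to an exchangeable one, up to a universal constant. Section 3 gives applications and Section 4 discusses open questions. Proofs are deferred to the appendix.

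### 1.1 Related work

Ryll-Nardzewski (1957) characterized spreadable sequences, and Kallenberg (2005) gives the theory for arrays. Finite de Finetti bounds go back to Diaconis and Freedman (1980); for entropic versions see Berta, Gavalakis and Kontoyiannis (2023).

Our induction on dimension, in which an index is enlarged to an interval, follows the general scheme of Kallenberg (1992) and Dodos, Tyros and Valettas (2021). Conditioning until an entropy stabilizes is a standard device (Tao, 2006; Raghavendra and Tan, 2012). The new ingredients are Lemma 12 and the placement of the conditioning indices. Together they let the conditioning set grow by a fixed number of points at each step.

Theorem 6 links local exchangeability to the weighted exchangeability of Barber, Candès, Ramdas and Tibshirani (2024). The proof of Theorem 7 combines a one-coordinate-at-a-time decomposition, as in Lee and Yau (1998), with a Whitney-type Lipschitz extension, as in Lee and Naor (2005). Its quadratic relative is Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer (2010).

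## 2 Local symmetry of arrays

### 2.1 Definitions

Let $\mathcal T$ be a covariate set with a pseudometric $\rho$. A *full array* of dimension $d$ is indexed by $d$-tuples of distinct covariates. When $\mathcal T$ is linearly ordered, a *triangular array* is indexed by increasing $d$-tuples, which we identify with $d$-element sets.

For a tuple $\mathbf t=(t_1,\dots,t_k)$ of distinct covariates, $X_{\mathbf t}$ is the subarray on these covariates, with $t_i$ relabelled as $i$. In the triangular case the tuple must be increasing, and we also write $X_S$ for $S=\{t_1,\dots,t_k\}$.

**Definition 1.** A full array is *locally exchangeable* with respect to $\rho$ if

$$d_{\mathrm{TV}}(X_{\mathbf s},X_{\mathbf t})\le\sum_{i=1}^k\rho(s_i,t_i)\tag{2}$$

for all $k$ and all $k$-tuples $\mathbf s,\mathbf t$ of distinct covariates. A triangular array is *locally spreadable* if (2) holds for all increasing tuples.

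For $d=1$, the first notion is that of Campbell et al. (2023). The main theorem uses only the following property, taken from Dodos, Tyros and Valettas (2021).

**Definition 2.** A triangular array on $[n]$ is *$\eta$-spreadable* if $d_{\mathrm{TV}}(X_S,X_{S'})\le\eta$ whenever $|S|=|S'|$.

The restriction of a locally spreadable array to $n$ covariates of diameter $r$ is $nr$-spreadable.

**Example 3.** Give the document published at time $t\in\mathbb R$ a feature $U_t$, and let

$$\theta\sim\mathcal N(0,\gamma^2),\qquad U_t\mid\theta\overset{\text{ind}}\sim\mathcal N(\theta t,1),\qquad X_{st}\mid U\overset{\text{ind}}\sim\mathrm{Bern}(g(U_s,U_t)).$$

Coupling the features shows that $X$ is locally exchangeable for $\rho(s,t)=\gamma|s-t|$. Suppose $X_{st}$ records whether $t$ cites $s$, so that only entries with $s<t$ are observed. The observed array is locally spreadable. Viewed as an undirected graph, it need not be exchangeable even when $\gamma=0$, because $g$ need not be symmetric.

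### 2.2 Finite representation

The example starts from a latent variable model and derives an approximate symmetry. Our main theorem goes in the other direction. When we compare an Aldous–Hoover array with a triangular array, we restrict it to increasing tuples.

**Theorem 4.** *Let $n\ge k\ge d\ge1$, and let $X$ be an $\eta$-spreadable triangular array of dimension $d$ on $[n]$, with values in a set of size $q\ge2$. There is an Aldous–Hoover array $Y$ such that, for every $S\subseteq[n]$ of size $k$,*

$$d_{\mathrm{TV}}(X_S,Y_{[k]})\le5k^d\eta+2d\sqrt{k^{3d}\log_2q}\;n^{-c_d},\qquad c_d=2^{-(d^2+d+2)}.$$

The first term is linear in the symmetry defect and does not depend on the alphabet. The second is at most $\varepsilon$ once $n$ exceeds a polynomial in $k$, $\log q$ and $1/\varepsilon$.

Polynomial dependence on each of these three quantities is necessary. For $k$ and $1/\varepsilon$, the binary urns of Diaconis and Freedman (1980) already give an error of order $k/n$. For exchangeable arrays the alphabet plays no role, but here it does.

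**Proposition 5.** *For $n\ge k\ge d+1$, there is a $0$-spreadable array of dimension $d$ on $[n]$, with $16^n$ possible values, such that $d_{\mathrm{TV}}(X_{[k]},Y_{[k]})\ge1/2$ for every Aldous–Hoover array $Y$.*

*Remark.* Theorem 4 gives a short proof of Kallenberg's theorem. Let $X$ be an infinite spreadable array with values in $[0,1]$. Rounding its entries and letting $n\to\infty$ produces Aldous–Hoover arrays whose triangular parts converge in law to $X$. By compactness, a subsequence of the full arrays converges to an exchangeable extension of $X$. The Aldous–Hoover theorem then applies to this extension.

### 2.3 Exact representation

Following Campbell et al. (2023), call $(\mathcal T,\rho)$ *infinitely separable* if some countable subset has infinitely many points in every ball of positive radius. In this setting the representation has no error, even across distant covariates.

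**Theorem 6.** *Let $(\mathcal T,\rho)$ be infinitely separable. A full array $X$ with standard Borel values is locally exchangeable if and only if it has the finite-dimensional distributions of an array of the form* (1), *indexed by $\mathcal T$, in which:*

1. *$\xi_\emptyset$ and the $\xi_J$ with $|J|\ge2$ are independent and uniform;*
2. *given these, the $\xi_{\{t\}}$ are independent, with laws $G_t$ that depend only on $\xi_\emptyset$;*
3. *$\mathbb E\,d_{\mathrm{TV}}(G_s,G_t)\le\rho(s,t)$ for all $s,t\in\mathcal T$.*

A single function $f$ serves all covariates. Thus Example 3 shows the general mechanism: covariates may shift the distribution of vertex features, but they do not alter the rule by which features generate the data.

*Remark.* For $d=1$, Campbell et al. state their equivalence with the weaker condition $\sup_A\mathbb E|G_s(A)-G_t(A)|\le\rho(s,t)$. That condition is necessary but not sufficient. Take $\mathcal T=\{0,1\}\times\mathbb N$ and independent fair bits $b_1,\dots,b_q$. Let $G_{(a,n)}$ be uniform on $\{(x,b_x\oplus a):x\in[q]\}$. The weaker condition holds with distance $q^{-1/2}$ between the two classes and $0$ within each. Yet many observations from class $0$ reveal the bits, after which one further observation reveals its own class. So (2) fails for $q\ge2$.

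### 2.4 Distance to exchangeability

Now let $|\mathcal T|=n\ge2$. Write $P$ for the law of a full array and $\bar P$ for its law after a uniformly random permutation of the covariates. Up to a factor of two, $\bar P$ is the exchangeable law closest to $P$. Averaging (2) gives

$$d_{\mathrm{TV}}(P,\bar P)\le\frac1n\sum_{s,t}\rho(s,t).\tag{3}$$

The sharp bound involves only the part of $\rho$ that can be realized in $L^1$. Define

$$\sigma(\rho)=\sup\Big\{\frac1n\sum_{s,t}\|v_s-v_t\|_1\;:\;\|v_s-v_t\|_1\le\rho(s,t)\text{ for all }s,t\Big\},$$

where $v$ ranges over maps from $\mathcal T$ into $L^1$ spaces.

**Theorem 7.** *There is a universal constant $C$ such that every locally exchangeable array, of any dimension, satisfies*

$$d_{\mathrm{TV}}(P,\bar P)\le C\sigma(\rho).$$

*It suffices that transposing any two covariates $s,t$ changes $P$ by at most $2\rho(s,t)$ in total variation. Conversely, for every $\rho$ there is a locally exchangeable family of independent observations with $d_{\mathrm{TV}}(P,\bar P)\ge\frac12(1-e^{-\sigma(\rho)/2})$.*

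The worst-case distance therefore has order $\min\{1,\sigma(\rho)\}$, and independent data attain it. For Euclidean distances, $\sigma(\rho)$ equals the right side of (3). For graph distances on bounded-degree expanders, it is smaller by a factor of order $\log n$ (Linial, London and Rabinovich, 1995).

## 3 Examples

### 3.1 Networks in discrete time

Theorem 4 applies to the covariate space $\mathbb N$, which is not infinitely separable.

**Corollary 8.** *Let $X$ be a triangular array of dimension $d$ on $\mathbb N$ with $q\ge2$ possible values. Suppose it is locally spreadable for $\rho(s,t)=\gamma|s-t|$, where $0<\gamma\le1$. Fix a window of $n=\lceil\gamma^{-1/3}\rceil$ consecutive times and $d\le k\le n$. There is an Aldous–Hoover array $Y$ such that every $k$-subset $S$ of the window satisfies*

$$d_{\mathrm{TV}}(X_S,Y_{[k]})\le12d\sqrt{k^{3d}\log_2q}\;\gamma^{c_d/3}.$$

For $d=2$, any citation network with the approximate symmetry of Example 3 is therefore locally close to a mixture of directed graphon models, with an error that is a power of the drift rate.

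### 3.2 Type-I error of permutation tests

For the full permutation group, Campbell et al. (2023) bound the inflation of type-I error by the right side of (3). Theorem 7 gives the exact order of the worst case at any fixed level $\alpha\le1/2$.

**Corollary 9.** *Let $0<\alpha\le1/2$. A test with level $\alpha$ under every exchangeable law rejects locally exchangeable data with probability at most $\alpha+C\sigma(\rho)$. For some such randomized test and some locally exchangeable data, the rejection probability is at least $\alpha+\alpha(1-e^{-\sigma(\rho)/2})$.*

### 3.3 Isoperimetry on the symmetric group

The Cheeger constant of a finite weighted graph is the minimum, over nonempty sets $A$ containing at most half the vertices, of the weight of the edges leaving $A$ divided by $|A|$.

Given symmetric weights $w_{st}\ge0$ on $[n]$, let $\Phi(w)$ be the Cheeger constant of the resulting graph. Let $\Phi_{\mathrm{Sym}}(w)$ be that of the graph on all $n!$ permutations in which $\pi$ and $\pi\circ(s\,t)$ are joined with weight $w_{st}$. Caputo, Liggett and Richthammer (2010) proved that these two graphs have the same spectral gap. The gap does not determine the order of the Cheeger constant, but Theorem 7 does.

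**Corollary 10.** *There is a universal $c>0$ such that $c\,\Phi(w)\le\Phi_{\mathrm{Sym}}(w)\le\Phi(w)$ for all $n\ge2$ and all $w$.*

## 4 Discussion

The representation (1) survives finite size, approximate symmetry and the restriction to increasing maps, with only polynomial losses.

Several quantitative questions remain. The exponent $c_d$ is very small, and we do not know whether the best exponent must tend to zero with $d$. We also do not know whether the factor $k^d$ multiplying $\eta$ can be removed while keeping polynomial dependence on $n$. Finally, the proof of Theorem 6 uses all injections. An exact representation of locally spreadable arrays in continuous time is left open.

## Appendix A: Proofs

We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms. We use Pinsker's inequality in the following form. If $\hat A$ is drawn from the law of $A$ given $Q$, conditionally independently of $W$, then

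$$d_{\mathrm{TV}}\big((W,Q,A),(W,Q,\hat A)\big)\le\sqrt{I(A;W\mid Q)/2}.\tag{4}$$

### Proof of Theorem 4

The following lemma lowers the dimension by one. An array of dimension $0$ is a single random variable.

**Lemma 11.** *Let $n'\ge k\ge d\ge1$ and $R\ge k+2$ be integers, and let $\delta>0$. Put $N=R^{2^{d-1}}$ and $K=\binom kd$. Let $X$ be an $\eta$-spreadable array of dimension $d$ on $[n]$, where $n\ge(n'+1)RN$ and $\log|\mathcal X|\le\delta R$.*

*There are an $\eta$-spreadable array $Z$ of dimension $d-1$ on $[n']$, whose alphabet satisfies $\log|\mathcal Z|\le\delta R^{4^d}$, and a measurable function $\varphi$ with the following property. Let $(\zeta_e)$ be independent uniform variables, independent of $X$, and set*

$$\tilde X_e=\varphi(Z_{e\setminus\{i_1\}},\dots,Z_{e\setminus\{i_d\}},\zeta_e),\qquad e=\{i_1<\dots<i_d\}\subseteq[k].\tag{5}$$

*Then $d_{\mathrm{TV}}(X_S,\tilde X)\le\eta+K\big(4\eta+\sqrt{2K\delta}\big)$ for every $S$ of size $k$.*

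*Proof.* Write $E<E'$ if every point of $E$ precedes every point of $E'$. Nonempty sets $E_1<\dots<E_d$ determine a *box* of entries of $X$, indexed by $E_1\times\dots\times E_d$. Its *corner* is the entry at $(\max E_1,\dots,\max E_d)$. Its *rim* is the collection of all its other entries, labelled by relative position.

**Step 1: a rule for predicting a corner.** Choose intervals $E_1<\dots<E_d$ of $RN+1$ points each. They fit in $[n]$, since $d(RN+1)\le(k+1)RN$.

For $s\in\{0,\dots,RN\}^d$, consider the box whose $a$th side consists of the first $s_a$ points of $E_a$ and its last point. Let $Q^\circ_s$ be its rim, and write $Q^\circ_m$ when $s=(m,\dots,m)$. These boxes share a corner $A^\circ$.

The entropies $H(A^\circ\mid Q^\circ_m)$ are nonincreasing in $m$ and lie in $[0,\delta R]$. Hence some $m\in\{0,N,\dots,(R-1)N\}$ satisfies

$$I(A^\circ;Q^\circ_{m+N}\mid Q^\circ_m)\le\delta.$$

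Fix this $m$. Choose $\psi$ so that, for uniform $\zeta$, the variable $\psi(v,\zeta)$ has the law of $A^\circ$ given $Q^\circ_m=v$. Define $\psi$ arbitrarily on values $v$ of probability zero. By (4), whenever $m\le s_a\le m+N$ for all $a$,

$$d_{\mathrm{TV}}\big((Q^\circ_s,A^\circ),\,(Q^\circ_s,\psi(Q^\circ_m,\zeta))\big)\le\sqrt{\delta/2}.\tag{6}$$

**Step 2: the array of lower dimension.** Choose points $c_i$ and sets $B_i$ of size $m$ in $[n]$, in the order

$$B_0<c_1<B_1<c_2<\dots<c_{n'}<B_{n'}.$$

For $g\subseteq[n']$ of size $d-1$, let $Z_g$ be the relabelled subarray of $X$ on $B_0\cup\bigcup_{i\in g}(\{c_i\}\cup B_i)$. Subarrays of $Z$ of a given size are the same function of subarrays of $X$ of a common size. So $Z$ is $\eta$-spreadable.

Each $Z_g$ has at most $\binom{d(m+1)}d\le(3(m+1))^d\le(R^2N)^d$ entries. Therefore

$$\log|\mathcal Z|\le\delta R^{1+d(2+2^{d-1})}\le\delta R^{4^d}.$$

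For $e=\{i_1<\dots<i_d\}\subseteq[k]$, put $i_0=0$ and consider the box with sides

$$B_{i_{a-1}}\cup\{c_{i_a}\},\qquad a=1,\dots,d.$$

Call its corner $A_e$ and its rim $V_e$, and set $\tilde X_e=\psi(V_e,\zeta_e)$.

Take any entry of $V_e$, and let $a$ be its last coordinate that lies in $B_{i_{a-1}}$. This entry uses no point of $\{c_{i_a}\}\cup B_{i_a}$, so it is recorded in $Z_{e\setminus\{i_a\}}$. Its position there does not depend on $e$. Thus $\tilde X$ has the form (5).

**Step 3: replacing one entry.** The array $(A_e)$ is $X_{\{c_1,\dots,c_k\}}$, so it is within $\eta$ of $X_S$. Replace its $K$ entries by the $\tilde X_e$, one at a time. Fix $e=\{i_1<\dots<i_d\}$, and let $W$ denote the other $K-1$ entries at the moment when $e$ is replaced. It suffices to prove

$$d_{\mathrm{TV}}\big((W,A_e),(W,\tilde X_e)\big)\le4\eta+\sqrt{2K\delta}.\tag{7}$$

Split $W=(W_1,\dots,W_d)$ by assigning the entry at $e'$ to the least $a$ with $i_a\notin e'$. Whether or not its entries have been replaced, $W_a$ is computed without using the point $c_{i_a}$. The logarithms of the alphabet sizes of $W_1,\dots,W_d$ sum to at most $K\delta R$, regardless of $m$.

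Since $(k+1)(m+N)\le n$, we can choose a second configuration

$$B'_0<C_1<B'_1<\dots<C_k<B'_k,\qquad|B'_i|=m,\quad|C_i|=N.$$

Let $N_a=R^{2^{a-1}}\le N$. For $j\in\prod_a[N_a]$, select the $j_a$th point of $C_{i_a}$ for each $a$, and the first point of every other $C_i$. Define $W^j$, $A^j$ and $\tilde X^j$ by the rules that define $W$, $A_e$ and $\tilde X_e$, using the selected points, the sets $B'_i$ and the same uniform variables. Spreadability gives

$$d_{\mathrm{TV}}\big((W^j,A^j,\tilde X^j),(W,A_e,\tilde X_e)\big)\le\eta.\tag{8}$$

Let $Q^j$ be the rim of the box whose $a$th side is $B'_{i_{a-1}}$ together with the first $j_a$ points of $C_{i_a}$. The corner of this box is $A^j$. If $j'\le j$ coordinatewise and $j'\ne j$, then $Q^j$ contains both $Q^{j'}$ and $A^{j'}$. Moreover, $W^j_a$ does not depend on $j_a$. Lemma 12 therefore provides a $j$ with

$$I(A^j;W^j\mid Q^j)\le K\delta.$$

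For this $j$, take $\hat A$ as in (4). Replacing $A^j$ by $\hat A$ in $(W^j,Q^j,A^j)$ costs at most $\sqrt{K\delta/2}$.

The variable $\tilde X^j$ is a function of $Q^j$ and $\zeta_e$, and $\zeta_e$ is independent of $(W^j,Q^j)$. So each of $\hat A$ and $\tilde X^j$ is conditionally independent of $W^j$ given $Q^j$. It follows that

$$d_{\mathrm{TV}}\big((W^j,Q^j,\hat A),(W^j,Q^j,\tilde X^j)\big)=d_{\mathrm{TV}}\big((Q^j,A^j),(Q^j,\tilde X^j)\big).$$

An increasing bijection takes the present box to the box of Step 1 with $s_a=m+j_a-1$. It takes $B'_{i_{a-1}}$ to the first $m$ points of $E_a$. By spreadability and (6), the last distance is therefore at most $2\eta+\sqrt{\delta/2}$.

Adding these two bounds and using (8) twice proves (7). ∎

We now prove the theorem. Let $b_d=2^{d^2+d+1}-1$, and fix $k$ and $\delta$. We claim that if $R\ge k+2$, $\log|\mathcal X|\le\delta R$ and $n\ge R^{b_d}$, then some Aldous–Hoover array $Y$ satisfies

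$$d_{\mathrm{TV}}(X_S,Y_{[k]})\le\sum_{j=1}^d\left[\eta+\binom kj\left(4\eta+\sqrt{2\tbinom kj\delta}\right)\right]\tag{9}$$

for every $S$ of size $k$.

For $d=0$, represent $X$ in law as a function of $\xi_\emptyset$. For $d\ge1$, put $R'=R^{4^d}$ and $n'=(R')^{b_{d-1}}=R^{b_d+1-4^d}$. Then $n'\ge k$ and

$$(n'+1)RN\le R^{\,b_d+3+2^{d-1}-4^d}\le n.$$

Apply Lemma 11, and apply the induction hypothesis to $Z$ with parameter $R'$. In (5), replace $Z$ by its Aldous–Hoover approximation and take $\zeta_e=\xi_e$. The result has the form (1). Total variation does not increase under a common randomized map, so (9) follows.

Finally, let $\varepsilon=2d\sqrt{k^{3d}\log_2q}\,n^{-c_d}$. We may assume $\varepsilon\le1$. Choose

$$\delta=\frac{\varepsilon^2}{2d^2k^{3d}},\qquad R=\left\lceil\frac{3d^2k^{3d}\log_2q}{\varepsilon^2}\right\rceil.$$

Then $R\ge3k\ge k+2$ and $\log q\le\delta R$. Also $R\le n^{2c_d}$, which gives $n\ge R^{b_d}$. Since $d\le k^d$ and $\sum_{j=1}^d\binom kj\le k^d$, the right side of (9) is at most $5k^d\eta+\varepsilon$. ∎

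### Proof of Proposition 5

Choose a uniformly random ordered basis $u_1,\dots,u_n,w_1,\dots,w_n$ of $\mathbb F_2^{2n}$. Define linear functionals $v_j$ by $v_j(u_i)=\mathbf 1[i<j]$ and $v_j(w_i)=\mathbf 1[i=j]$. The variables $T_i=(u_i,v_i)$ take values in a set of size $16^n$. Their joint law is invariant under the action $(u,v)\mapsto(gu,vg^{-1})$ of $GL_{2n}(\mathbb F_2)$.

A subsequence of length $l$ determines an injection $U:\mathbb F_2^l\to\mathbb F_2^{2n}$ and a surjection $V:\mathbb F_2^{2n}\to\mathbb F_2^l$. Their product $M=VU$ depends only on $l$.

Any two pairs $(U,V)$ and $(U',V')$ with these properties lie in one orbit. To see this, define $g=U'U^{-1}$ on $\operatorname{im}U$. It maps $\operatorname{im}U\cap\ker V=U(\ker M)$ onto $\operatorname{im}U'\cap\ker V'$. Extend this restriction to an isomorphism $\ker V\to\ker V'$. Then take a basis of a complement of $\operatorname{im}M$, and send lifts of its elements under $V$ to lifts under $V'$. The resulting automorphism satisfies $gU=U'$ and $V'g=V$.

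Every subsequence of length $l$ is thus uniform on the same orbit. Hence $X_e=T_{\min e}$ is $0$-spreadable.

Let $F$ be the last $d-1$ points of $[k]$. The entries at $\{1\}\cup F$ and $\{2\}\cup F$ satisfy $v_2(u_1)=1$ and $v_1(u_2)=0$ almost surely. This event is disjoint from its image under interchanging the two entries. In an Aldous–Hoover array those entries are exchangeable, so the event has probability at most $1/2$. ∎

### Proof of Theorem 6

Suppose first that the representation holds. To compare $X_{\mathbf s}$ with $X_{\mathbf t}$, use the same uniform variables for both after relabelling. Given $\xi_\emptyset$, couple the $i$th vertex variables optimally, independently over $i$. This proves (2).

Conversely, assume (2). For a tuple $\mathbf t$ that may contain repetitions, choose tuples $\mathbf s$ of distinct covariates converging to it. By (2), the laws of $X_{\mathbf s}$ converge in total variation to a law $P_{\mathbf t}$ that does not depend on the choice. These laws satisfy (2) and are consistent under deletion and permutation of coordinates. For distinct covariates, $P_{\mathbf t}$ is the law of $X_{\mathbf t}$.

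Let $\nu$ be a probability measure giving positive mass to each point of a countable dense set $\mathcal T_0$, and concentrated there. Draw $\tau_1,\tau_2,\dots$ independently from $\nu$. Given $\tau$, draw an array $Y$ on $\mathbb N$ with $Y_{[k]}\sim P_{\tau_1,\dots,\tau_k}$ for all $k$. The pair $(\tau,Y)$ is jointly exchangeable. Define

$$p_i(t)=\mathbb P\big(\tau_i=t\mid Y,(\tau_j)_{j\ne i}\big).$$

For an infinite set $B\not\ni i$, the variable $\mathbb P(\tau_i=t\mid Y_{B\cup\{i\}},\tau_B)$ is a conditional expectation of $p_i(t)$. By exchangeability it has the same second moment as $p_i(t)$, so the two agree almost surely (cf. Aldous, 1985, Lemma 3.4).

Consequently $p_1,\dots,p_k$ are measurable with respect to $(Y,(\tau_j)_{j>k})$. Given these variables, the law of $\tau_i$ remains $p_i$ after further conditioning on the other members of $\tau_1,\dots,\tau_k$. So $\tau_1,\dots,\tau_k$ are conditionally independent, and

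$$P_{\mathbf t}(A)=\mathbb E\Big[\mathbf 1[Y_{[k]}\in A]\prod_{i=1}^k\frac{p_i(t_i)}{\nu(t_i)}\Big],\qquad\mathbf t\in\mathcal T_0^k.\tag{10}$$

The pair $(Y,p)$ is jointly exchangeable. The Aldous–Hoover theorem represents jointly exchangeable arrays of different dimensions in the form (1) with a common family $\xi$ (Kallenberg, 2005, Theorem 7.22). We may thus assume that $Y$ is given by (1) and that $p_i(t)/\nu(t)=h_t(\xi_\emptyset,\xi_{\{i\}})$ for measurable $h_t\ge0$.

Take $A$ to be the whole space in (10), with $\mathbf t=(t)$ and $\mathbf t=(t,t)$. This shows that $\int_0^1h_t(\xi_\emptyset,u)\,du$ has first and second moments equal to $1$. Hence $G_t(du)=h_t(\xi_\emptyset,u)\,du$ is almost surely a probability measure, and (10) is the desired representation on $\mathcal T_0$.

By Bayes' rule, $p_1(t)/\nu(t)$ is the density of the law of $(Y,(\tau_j)_{j>1})$ given $\tau_1=t$, relative to its unconditional law. Therefore

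$$\mathbb E\,d_{\mathrm{TV}}(G_s,G_t)=\frac12\,\mathbb E\left|\frac{p_1(s)}{\nu(s)}-\frac{p_1(t)}{\nu(t)}\right|=\sup_k\mathbb E\,d_{\mathrm{TV}}\big(P_{s,\tau_2,\dots,\tau_k},P_{t,\tau_2,\dots,\tau_k}\big)\le\rho(s,t).$$

Thus $t\mapsto h_t\in L^1([0,1]^2)$ extends continuously to $\mathcal T$ with the same bound. Both $P_{\mathbf t}$ and the represented law are continuous in $\mathbf t$ in total variation, so they agree for all $\mathbf t$. ∎

### Proof of Theorem 7

Throughout, $C$ denotes a universal constant that may change. Let $\pi P$ be the law obtained by moving each covariate $t$ to $\pi(t)$. We regard all such laws as elements of $L^1(\bar P)$. The hypothesis gives $\|P-(s\,t)P\|_1\le4\rho(s,t)$. Put $\bar\rho=n^{-2}\sum_{s,t}\rho(s,t)$.

**Step 1: symmetrizing one covariate at a time.** Let $\Pi_V$ denote averaging over the permutations of $V\subseteq\mathcal T$. Fix $o\in V$. For $t\in V$, let $F^V_t$ be the average of $\pi P$ over the permutations of $V$ with $\pi(t)=o$. Put $D_V(s,t)=\|F^V_s-F^V_t\|_1$. Changing $o$ applies one transposition to every $F^V_t$, so $D_V$ does not depend on $o$.

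The bijection $\pi\mapsto\pi\circ(s\,t)$ shows that

$$D_V(s,t)\le4\rho(s,t).\tag{11}$$

If $o,t\in U\subseteq V$, then

$$F^V_t=\Pi_{V\setminus\{o\}}F^U_t.\tag{12}$$

Let $\Delta_m$ be the mean of $D_V(s,t)$ over sets $V$ of size $m$ and distinct $s,t\in V$. By (12), $\Delta_m$ is nonincreasing in $m$.

With $o=t$ we have $F^V_t=\Pi_{V\setminus\{t\}}P$, while the average of $F^V_s$ over $s\in V$ is $\Pi_VP$. Adding the covariates in random order and using the triangle inequality gives

$$\|P-\bar P\|_1\le\sum_{m=2}^n\Delta_m.\tag{13}$$

**Step 2: extension from a random subset.** Fix $1\le m\le n-2$. Let $U$ be the set of values of $m$ independent uniform covariates, and choose $o\in U$. Let $r(t)=\rho(t,U)$, and let $u^*$ be a point of $U$ nearest to $u$. Take $\mu_t$ and $\kappa_t$ from Lemma 13, and define

$$v_t=\Big(\sum_u\mu_t(u)F^U_{u^*},\ r(t)\mu_t\Big)\in L^1(\bar P)\oplus_1\ell^1(\mathcal T).$$

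If $\mu_t(u)>0$, then $\rho(t,u)\le r(t)/2$, and hence $\rho(t,u^*)\le2r(t)$.

Write $\ell=\rho(s,t)$. Every $u$ in the support of $\mu_s$ or $\mu_t$ then satisfies $\rho(t^*,u^*)\le3(r(t)+\ell)$. Subtracting $F^U_{t^*}$ inside the first component and using (11), we obtain

$$\|v_s-v_t\|_1\le12(r(t)+\ell)\|\mu_s-\mu_t\|_1+\ell+r(t)\|\mu_s-\mu_t\|_1\le C(1+\sqrt{\kappa_t})\,\ell.$$

If $\kappa_t\ge j$, the sample misses the $j$ covariates nearest to $t$. So $\mathbb E\kappa_t\le\sum_{j=1}^n(1-j/n)^m\le n/m$.

Regard $v_t$ as an element of an $L^1$ space that also integrates over $U$. In that space $t\mapsto v_t$ is $C\sqrt{n/m}$-Lipschitz. For independent uniform $s,t$, independent of $U$, the definition of $\sigma(\rho)$ now gives

$$\mathbb E\|v_s-v_t\|_1\le\frac{C\sigma(\rho)}{\sqrt{nm}}.\tag{14}$$

**Step 3: comparison.** Put $V=U\cup\{s,t\}$. Given $s$, $t$ and $|V|$, this is a uniform set containing $s$ and $t$. Since $|V|\le m+2$ and $\mathbb P(s\ne t)\ge1/2$, we have $\Delta_{m+2}\le2\,\mathbb ED_V(s,t)$.

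By (11) and (12), the contraction $\Pi_{V\setminus\{o\}}$ takes the first component of $v_t$ to within $8r(t)$ of $F^V_t$. The same holds for $s$.

If $\rho(s,t)\ge\max\{r(s),r(t)\}$, the second components of $v_s$ and $v_t$ have disjoint supports, so their distance is $r(s)+r(t)$. In this case $D_V(s,t)\le8\|v_s-v_t\|_1$. Otherwise we use (11).

Among $s$ and the $m$ sampled points, at most one is strictly nearest to $t$. By symmetry,

$$\mathbb E\big[\rho(s,t)\,\mathbf 1[\rho(s,t)<r(t)]\big]\le\frac{\bar\rho}{m+1}.$$

Combining these bounds with (14),

$$\Delta_{m+2}\le\frac{C\sigma(\rho)}{\sqrt{nm}}+\frac{16\bar\rho}{m+1}.$$

Also $\Delta_2\le8\bar\rho$. Thus (13) gives $\|P-\bar P\|_1\le C\sigma(\rho)+C\bar\rho\log n$.

Every $n$-point metric embeds in $L^1$ with distortion $O(\log n)$ (Bourgain, 1985). Hence $n\bar\rho\le C\sigma(\rho)\log n$. Since $(\log n)^2/n$ is bounded, the upper bound follows.

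**Step 4: the lower bound.** Slicing functions into level sets writes every $L^1$ pseudometric on $\mathcal T$ as

$$\sum_{0<|S|\le n/2}\lambda_S\,|\mathbf 1_S(s)-\mathbf 1_S(t)|,\qquad\lambda_S\ge0.$$

By compactness, one such pseudometric is bounded by $\rho$ and attains $\sigma(\rho)$. Its coefficients satisfy

$$\sum_S\lambda_S|S|\ge\sigma(\rho)/2.\tag{15}$$

Let $X_t$ be a random set of labels, which contains each $S\ni t$ with probability $1-e^{-\lambda_S}$, independently over $S$ and $t$. Then $d_{\mathrm{TV}}(X_s,X_t)\le\rho(s,t)$, and independence gives (2).

Let $\mathcal E$ be the event that every label $S$ appears only at covariates in $S$. Then $P(\mathcal E)=1$. By (15), some label is present with probability at least $1-e^{-\sigma(\rho)/2}$. When one is present, a uniform permutation violates $\mathcal E$ with probability at least $1/2$. This proves the lower bound. ∎

### Proof of Corollary 8

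The array on the window is $\eta$-spreadable with $\eta=\gamma n(n-1)\le2\gamma^{1/3}$. Apply Theorem 4, using $n^{-c_d}\le\gamma^{c_d/3}$. ∎

### Proof of Corollary 9

The upper bound follows from Theorem 7, because $\bar P$ is exchangeable.

For the lower bound, use the data of Step 4 above. Reject with probability $\alpha$ if no label is present, and with probability $2\alpha$ if a label is present and $\mathcal E$ holds. Otherwise accept. Under an exchangeable law, $\mathcal E$ has conditional probability at most $1/2$ given that a label is present. So the test has level $\alpha$. Under $P$ the event $\mathcal E$ always holds, which gives the stated rejection probability. ∎

### Proof of Corollary 10

The sets $\{\pi:\pi^{-1}(1)\in S\}$ show that $\Phi_{\mathrm{Sym}}(w)\le\Phi(w)$.

For the other direction, let $A$ be a nonempty set of at most $n!/2$ permutations. Let $P$ be the law of $(\pi(t))_{t\in[n]}$ for $\pi$ uniform on $A$. Put $D(s,t)=d_{\mathrm{TV}}(P,(s\,t)P)$. The weight of the edges leaving $A$, divided by $|A|$, equals $\sum_{s<t}w_{st}D(s,t)$.

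Let $\rho$ be the shortest-path pseudometric with edge lengths $D$. The transposition of the endpoints of a simple path is a product of transpositions along the path, using each edge at most twice. Thus $\rho\le D\le2\rho$, and Theorem 7 gives

$$\tfrac12\le1-|A|/n!=d_{\mathrm{TV}}(P,\bar P)\le C\sigma(\rho).$$

With the coefficients of (15),

$$\sum_{s<t}w_{st}D(s,t)\ge\sum_S\lambda_S\sum_{s\in S,\,t\notin S}w_{st}\ge\Phi(w)\sum_S\lambda_S|S|\ge\frac{\Phi(w)}{4C}.\qquad∎$$

## Appendix B: Technical lemmata

The first lemma assumes no symmetry. It concerns side information made of pieces that each ignore one coordinate. At some corner, such information adds little to what the rim already reveals.

**Lemma 12.** *Let $R\ge2$ be an integer, let $N_a=R^{2^{a-1}}$, and let $\mathcal J=\prod_{a=1}^d[N_a]$. For $j\in\mathcal J$, let $A^j$, $Q^j$ and $W^j=(W^j_1,\dots,W^j_d)$ be finitely valued random variables on one probability space. Suppose that:*

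1. *$(Q^{j'},A^{j'})$ is a function of $Q^j$ whenever $j'\le j$ and $j'\ne j$;*
2. *$W^j_a$ takes values in $\mathcal W_a$ and is the same random variable for all values of $j_a$.*

*Then some $j\in\mathcal J$ satisfies*

$$I(A^j;W^j\mid Q^j)\le\frac1R\sum_{a=1}^d\log|\mathcal W_a|.$$

*Proof.* For $0\le a\le d$, let $\Gamma_a(j)$ be the set of $j'\in\mathcal J$ with $j'_c\le j_c$ for $c\le a$ and $j'_c=j_c$ for $c>a$. Define

$$F^j_a=\big(Q^j,\ (W^{j'}_b:b>a,\ j'\in\Gamma_a(j))\big),\qquad D^j_a=\big(W^{j'}_a:j'\in\Gamma_{a-1}(j)\big),$$

the latter for $a\ge1$. Then $F^j_0=(Q^j,W^j)$ and $F^j_d=Q^j$. Moreover, $F^j_{a-1}$ is a function of $(F^j_a,D^j_a)$. Hence

$$I(A^j;W^j\mid Q^j)=\sum_{a=1}^d\big[H(A^j\mid F^j_a)-H(A^j\mid F^j_{a-1})\big]\le\sum_{a=1}^dI(A^j;D^j_a\mid F^j_a).\tag{16}$$

Fix $a$ and every coordinate of $j$ except $j_a$. By assumption 2, $D=D^j_a$ does not vary with $j_a$. By assumption 1, increasing $j_a$ by one produces a new $F_a$ that determines the previous pair $(F^j_a,A^j)$. Telescoping therefore gives

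$$\sum_{j_a=1}^{N_a}I(A^j;D\mid F^j_a)=\sum_{j_a=1}^{N_a}\big[H(D\mid F^j_a)-H(D\mid F^j_a,A^j)\big]\le H(D)\le N_1\cdots N_{a-1}\log|\mathcal W_a|.$$

Since $N_1\cdots N_{a-1}=N_a/R$, averaging (16) over $j\in\mathcal J$ proves the lemma. ∎

**Lemma 13.** *Let $(\mathcal T,\rho)$ be a finite pseudometric space, and let $r:\mathcal T\to[0,\infty)$ be $1$-Lipschitz. Put $\kappa_t=|\{u:\rho(t,u)<r(t)\}|$. There are probability measures $\mu_t$ on $\mathcal T$ such that*

$$r(t)\,\|\mu_s-\mu_t\|_1\le12\sqrt{\kappa_t}\,\rho(s,t)\qquad\text{for all }s,t.$$

*If $r(t)=0$, then $\mu_t$ is the point mass at $t$. Otherwise $\mu_t$ is supported on $\{u:\rho(t,u)<r(t)/2\}$.*

*Proof.* For $r(t)>0$, set $x_t(u)=(r(t)-2\rho(t,u))_+$ and $\mu_t=x_t^2/\|x_t\|_2^2$.

The inequality is trivial when $r(t)=0$. When $r(t)>0$ and $\rho(s,t)>r(t)/4$, it follows from $\kappa_t\ge1$ and $\|\mu_s-\mu_t\|_1\le2$.

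In the remaining case $r(s)>0$, and both $x_s$ and $x_t$ are supported within distance $7r(t)/8$ of $t$. They differ pointwise by at most $3\rho(s,t)$, so $\|x_s-x_t\|_2\le3\sqrt{\kappa_t}\,\rho(s,t)$. Since $\|x_t\|_2\ge r(t)$, the Cauchy–Schwarz inequality gives

$$\|\mu_s-\mu_t\|_1\le2\left\|\frac{x_s}{\|x_s\|_2}-\frac{x_t}{\|x_t\|_2}\right\|_2\le\frac{4\|x_s-x_t\|_2}{\|x_t\|_2}\le\frac{12\sqrt{\kappa_t}\,\rho(s,t)}{r(t)}.\qquad∎$$

## References

Aldous, D. (1981). Representations for partially exchangeable arrays of random variables. *J. Multivariate Anal.* 11, 581–598.

Aldous, D. (1985). Exchangeability and related topics. *École d'Été de Probabilités de Saint-Flour XIII*, 1–198. Springer.

Barber, R. F., Candès, E. J., Ramdas, A. and Tibshirani, R. J. (2024). De Finetti's theorem and related results for infinite weighted exchangeable sequences. *Bernoulli* 30, 3004–3028.

Berta, M., Gavalakis, L. and Kontoyiannis, I. (2023). A third information-theoretic approach to finite de Finetti theorems. arXiv:2304.05360.

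Bourgain, J. (1985). On Lipschitz embedding of finite metric spaces in Hilbert space. *Israel J. Math.* 52, 46–52.

Campbell, T., Syed, S., Yang, C.-Y., Jordan, M. I. and Broderick, T. (2023). Local exchangeability. *Bernoulli* 29. arXiv:1906.09507.

Caputo, P., Liggett, T. M. and Richthammer, T. (2010). Proof of Aldous' spectral gap conjecture. *J. Amer. Math. Soc.* 23, 831–851.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.* 8, 745–764.

Dodos, P., Tyros, K. and Valettas, P. (2021). Decompositions of finite high-dimensional random arrays. arXiv preprint.

Hoover, D. N. (1979). Relations on probability spaces and arrays of random variables. Preprint, Institute for Advanced Study.

Kallenberg, O. (1992). Symmetries on random arrays and set-indexed processes. *J. Theoret. Probab.* 5, 727–765.

Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles*. Springer.

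Lee, J. R. and Naor, A. (2005). Extending Lipschitz functions via random metric partitions. *Invent. Math.* 160, 59–95.

Lee, T.-Y. and Yau, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. *Ann. Probab.* 26, 1855–1873.

Linial, N., London, E. and Rabinovich, Y. (1995). The geometry of graphs and some of its algorithmic applications. *Combinatorica* 15, 215–245.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *Proc. SODA*, 373–387.

Ryll-Nardzewski, C. (1957). On stationary sequences of random variables and the de Finetti's equivalence. *Colloq. Math.* 4, 149–156.

Tao, T. (2006). Szemerédi's regularity lemma revisited. *Contrib. Discrete Math.* 1, 8–28.
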